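# Probabilistic Epistemic Updates on Arbitrary Monadic Heyting Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conradie, Frittella, Palmigiano, Tzimoulis and Wijnberg axiomatised intuitionistic probabilistic dynamic epistemic logic (IPDEL) over finite monadic Heyting algebras in which every element $\Diamond_i a$ is complemented. They asked whether these two restrictions can be removed. We remove both. We extend their measures and updates to arbitrary monadic Heyting algebras, and prove completeness and the finite model property for the resulting logic. With at least two agents the logic is TOWER-complete. The lower bound also shows that the intuitionistic modal logic IK is non-elementary.

## 1 Introduction

When truth is established by a procedure, such as a trial, a proposition may be unsettled. What an agent considers possible, and the odds she gives, may be unsettled too. The logic IPDEL of Conradie et al. [1] accommodates only the first kind of indeterminacy, since it contains the axioms

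$$\text{(E)}\quad \Diamond_i\varphi\vee\neg\Diamond_i\varphi,\qquad\qquad \text{(N5)}\quad (t\ge\beta)\vee(\beta\ge t).$$

The main theorem of [1] states that IPDEL is sound and complete for *APE-models*, which are based on finite monadic Heyting algebras satisfying (E). The concluding section of [1] asks whether (E) and finiteness can be dropped. It observes that this calls for a new notion of measure, and suggests giving up (N5) while keeping $\mu_i(\top)=1$.

We propose such a notion, which agrees with that of [1] on APE-models. A model is *precise* if each information state of an agent carries a single measure. We prove the following.

1. Replacing (E) and (N5) by one new axiom gives a calculus $\mathrm{IPDEL}_0$ that is sound for models on arbitrary monadic Heyting algebras. It is complete both for finite models and for precise models.
2. One further axiom gives a strictly stronger calculus $\mathrm{IPDEL}_1$, which is sound and complete for the models that are both finite and precise.
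3. Adding (N5) to $\mathrm{IPDEL}_0$, or (E) to $\mathrm{IPDEL}_1$, gives back IPDEL.
4. Both calculi are decidable. With at least two agents they are TOWER-complete.

Our algebraic update is that of [2, 3], and our measures are Weatherson's [4]. The use of linear programming in completeness proofs goes back to [5]. Other intuitionistic probability logics, with decision procedures, appear in [6, 7]; they use a different semantics and do not address the question of [1]. Our finite frames are built from bounded-depth types, in the spirit of [8, 9].

The lower bound needs neither probabilities nor updates, and it applies to IK. Gao and Olivetti [10] record the complexity of IK as open and conjectured to be non-elementary. Our proof uses the nested counters of Stockmeyer [11], which were applied to product modal logics in [12]. It reads intuitionistic proof search as a computation on a growing structure, as in [13, 14]. The additional ingredient is a use of disjunction to simulate marks that can be erased.

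**Structure of the paper.** Section 2 fixes the language. Section 3 defines measures and updates on algebras. Section 4 presents the calculi and the completeness theorem. Section 5 gives the relational semantics, Section 6 treats complexity, and Section 7 concludes. Appendices A, B and C prove soundness, completeness and the lower bound.

## 2 Language and event structures

Fix a countable set of proposition letters and a nonempty finite set $\mathsf{Ag}$ of agents.

**Definition 2.1 (Formulas).** Formulas and event structures are defined by simultaneous recursion:

$$\varphi::=p\mid\bot\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\to\varphi\mid\Diamond_i\varphi\mid\Box_i\varphi\mid t\ge0\mid\langle\mathcal E,e\rangle\varphi\mid[\mathcal E,e]\varphi .$$

Here $t$ is an *$i$-term*, that is, a formal rational linear combination of symbols $\mu_i(\varphi)$ for one agent $i$.

Terms are added and scaled as vectors. A constant $\beta$ stands for $\beta\mu_i(\top)$, and $s\ge t$ stands for $s-t\ge0$. An equation stands for two inequalities. A formula is *static* if it contains no event structure. Modal depth counts the nesting of $\Diamond_i$, $\Box_i$ and inequalities.

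**Definition 2.2 (Event structures).** An event structure $\mathcal E$ consists of:

- a nonempty finite set $E$ with equivalence relations $\sim_i$;
- for each $e\in E$, a formula $pre(e)$ and a substitution $sub(e)$ moving finitely many letters;
- a list of formulas $\chi_1,\dots,\chi_n$ with $\chi_n=\top$;
- positive rationals $r_i(e,j)$ for $e\in E$ and $1\le j\le n$.

At a state satisfying $pre(e)$, agent $i$ gives $e$ the weight $r_i(e,j)$, where $\chi_j$ is the first true formula of the list. We put $\chi^j=\chi_1\vee\dots\vee\chi_j$ and $\chi^0=\bot$.

**Remark 2.3.** The event structures of [1] with rational data are a special case. List their preconditions with stronger formulas first and append $\top$. Let $r_i(e,j)$ be $P_i(e)\,\mathsf{pre}(e\mid\chi_j)$ when this is defined and nonzero, and $1$ otherwise. The side conditions of [1] ensure that the default value is never used where $pre(e)$ holds. We omit those conditions, so that the language does not depend on the calculus.

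## 3 Probabilistic dynamic epistemic updates on monadic Heyting algebras

### 3.1 Systems of measures

A *monadic Heyting algebra* is a Heyting algebra $A$ with Heyting subalgebras $A_i$, for $i\in\mathsf{Ag}$, such that each $a\in A$ has a least element $\Diamond_ia$ of $A_i$ above it and a greatest element $\Box_ia$ of $A_i$ below it. This is equivalent to the equational definition used in [1]; see [15].

A *measure* on $A$ is a monotone map $\nu:A\to[0,1]$ with $\nu(\bot)=0$, $\nu(\top)=1$ and $\nu(a)+\nu(b)=\nu(a\vee b)+\nu(a\wedge b)$. For a term $t=\sum_k\alpha_k\mu_i(a_k)$ with $a_k\in A$, write $t(\nu)=\sum_k\alpha_k\nu(a_k)$.

**Definition 3.1 ($i$-systems).** An *$i$-system* on $A$ is a set $\mathcal M_i$ of measures such that:

- **(S1)** $\nu(\theta)\in\{0,1\}$ for all $\nu\in\mathcal M_i$ and $\theta\in A_i$;
- **(S2)** if $a<b$, then $\nu(a)<\nu(b)$ for some $\nu\in\mathcal M_i$;
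- **(S3)** for each $i$-term $t$ over $A$, there is a greatest $\theta\in A_i$ such that $t(\nu)\ge0$ for all $\nu\in\mathcal M_i$ with $\nu(\theta)=1$. We denote it by $\|t\|$.

The system is *precise* if distinct members have distinct restrictions to $A_i$. A *structure* is an algebra $A$ with an $i$-system for each agent. It is *finite* if $A$ and all $\mathcal M_i$ are finite, and *precise* if all $\mathcal M_i$ are precise.

Condition (S1) says that each measure lives on one information state, and (S2) is strict positivity. For $\theta\in A_i$ and $\nu\in\mathcal M_i$ the definitions give

$$\nu(a\wedge\theta)=\nu(a)\nu(\theta),\tag{1}$$

$$\theta\le\|t\|\iff t(\nu)\ge0\text{ for all }\nu\in\mathcal M_i\text{ with }\nu(\theta)=1.\tag{2}$$

**Remark 3.2.** Every monadic Heyting algebra carries an $i$-system, namely its two-valued measures. For these, the condition $t(\nu)\ge0$ can be written as a finite conjunction of conditions $\nu(a_k)\le\nu(b_k)$. The prime filter theorem gives (S2) and $\|t\|=\Box_i\bigwedge_k(a_k\to b_k)$.

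**Lemma 3.3.** *If $A$ is finite, a precise $i$-system contains exactly one measure $\nu_c$ for each join-irreducible $c$ of $A_i$, and $\nu_c(\theta)=1$ iff $c\le\theta$, for $\theta\in A_i$. The APE-structures of [1] are exactly the finite precise structures satisfying (E).*

*Proof.* By (S1), each measure restricts to a lattice homomorphism $A_i\to\{0,1\}$. It therefore determines a join-irreducible of $A_i$. Every join-irreducible arises, by (S2) applied to it and its lower cover in $A_i$. This proves the first claim. It also shows that (S3) is automatic when $A$ is finite.

Under (E), the join-irreducibles of $A_i$ are its atoms, which are the $i$-minimal elements of [1]. An $i$-measure $\mu_i$ of [1] then corresponds to the system $\nu_c(a)=\mu_i(a\wedge c)$. Strict monotonicity of $\mu_i$ corresponds to (S2), and $\|t\|$ is the join of the atoms $c$ with $t(\nu_c)\ge0$, as in [1]. ∎

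### 3.2 The updated structure

Suppose that the formulas occurring in $\mathcal E$ have been given values in $A$, and identify them with these values.

**Definition 3.4 (Update).** Let $A^{\mathcal E}$ consist of the maps $f:E\to A$ with $f(e)\le pre(e)$ for all $e$. Its lattice operations are pointwise, its top element is $pre$, and

$$\begin{aligned}(f\to g)(e)&=pre(e)\wedge(f(e)\to g(e)),\\ (\Diamond_if)(e)&=pre(e)\wedge\textstyle\bigvee_{e'\sim_ie}\Diamond_if(e'),\\ (\Box_if)(e)&=pre(e)\wedge\textstyle\bigwedge_{e'\sim_ie}\Box_i(pre(e')\to f(e')).\end{aligned}$$

For $\nu\in\mathcal M_i$ and a $\sim_i$-class $C\subseteq E$, put

$$\nu_C(f)=\sum_{e\in C}\sum_{j=1}^n r_i(e,j)\big(\nu(f(e)\wedge\chi^j)-\nu(f(e)\wedge\chi^{j-1})\big).$$

Let $\mathcal M_i^{\mathcal E}$ consist of the maps $\nu_C/\nu_C(pre)$ for which $\nu_C(pre)>0$.

The algebra $A^{\mathcal E}$ is the pseudo-quotient of [2, 3]. It is a monadic Heyting algebra, and $A^{\mathcal E}_i$ consists of the maps $e\mapsto pre(e)\wedge\theta_C$, where $\theta_C\in A_i$ depends only on the $\sim_i$-class $C$ of $e$.

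**Proposition 3.5.** *The update of a structure is a structure. Updates preserve finiteness, precision and (E). For $t=\sum_k\alpha_k\mu_i(f_k)$, let $t^C$ be the term over $A$ obtained by expanding $\sum_k\alpha_k\nu_C(f_k)$. Then*

$$\|t\|(e)=pre(e)\wedge\|t^C\|\qquad(e\in C).\tag{3}$$

*Proof.* Each map $a\mapsto\nu(a\wedge\chi^j)-\nu(a\wedge\chi^{j-1})$ is modular and vanishes at $\bot$. It is monotone, because for $a\le b$ we have $(a\wedge\chi^j)\vee(b\wedge\chi^{j-1})\le b\wedge\chi^j$. These maps sum to $\nu$, and all weights are positive. Hence $\mathcal M_i^{\mathcal E}$ consists of measures. Moreover, if $f\le g$ and $\nu(f(e))<\nu(g(e))$ for some $e\in C$, then $\nu_C(f)<\nu_C(g)$. This gives (S2).

Let $f\in A_i^{\mathcal E}$ be given by the elements $\theta_C$. By (1), $\nu_C(f)=\nu(\theta_C)\,\nu_C(pre)$. This gives (S1). It also shows that the restriction of an updated measure to $A_i^{\mathcal E}$ determines both $C$ and the restriction of $\nu$ to $A_i$. So precision is preserved.

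If $\nu_C(pre)=0$, then $t^C(\nu)=0$. Hence $f$ has the property in (S3) iff $t^C(\nu)\ge0$ for all $C$ and all $\nu$ with $\nu(\theta_C)=1$. By (2), this means $\theta_C\le\|t^C\|$ for all $C$, which proves (S3) and (3).

Finiteness is clear. Axiom (E) is preserved because $A_i^{\mathcal E}$ is a homomorphic image of a power of $A_i$. ∎

## 4 Intuitionistic PDEL without axiom E

### 4.1 Algebraic semantics

A *model* $M$ is a structure together with a valuation of the proposition letters. Connectives and static modalities are interpreted by the operations of $A$. The value of $t\ge0$ is $\|t\|$, with the arguments of $t$ replaced by their values.

The model $M^{\mathcal E}$ is the updated structure with the valuation $[\![p]\!](e)=pre(e)\wedge[\![sub(e)(p)]\!]_M$. We set

$$[\![\langle\mathcal E,e\rangle\varphi]\!]_M=[\![\varphi]\!]_{M^{\mathcal E}}(e),\qquad [\![[\mathcal E,e]\varphi]\!]_M=pre(e)\to[\![\varphi]\!]_{M^{\mathcal E}}(e).$$

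A formula is *valid* in $M$ if its value is $\top$.

### 4.2 Axiomatisation

The calculus $\mathrm{IPDEL}_0$ extends intuitionistic propositional logic by the following schemata, in which $s,t$ are $i$-terms and $\alpha,\beta,\lambda\ge0$ are rational.

**Static modalities** (the logic MIPC for each agent):

- $\varphi\to\Diamond_i\varphi$, $\ \Box_i\varphi\to\varphi$, $\ \Diamond_i\varphi\to\Box_i\Diamond_i\varphi$, $\ \Diamond_i\Box_i\varphi\to\Box_i\varphi$;
- $\Diamond_i(\varphi\vee\psi)\to\Diamond_i\varphi\vee\Diamond_i\psi$;
- $\Box_i(\varphi\to\psi)\to(\Box_i\varphi\to\Box_i\psi)$ and $\Box_i(\varphi\to\psi)\to(\Diamond_i\varphi\to\Diamond_i\psi)$.

**Probabilities:**

- **(Lin)** $(s\ge0)\wedge(t\ge0)\to(\alpha s+\beta t\ge0)$.
- **(P1)** $\mu_i(\bot)=0$.
- **(P3)** $\mu_i(\varphi)+\mu_i(\psi)=\mu_i(\varphi\vee\psi)+\mu_i(\varphi\wedge\psi)$.
- **(P4′)** $\Box_i(\varphi\to\psi)\leftrightarrow(\mu_i(\varphi\wedge\psi)\ge\mu_i(\varphi))$.
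- **(P5)** $(t\ge0)\to\Box_i(t\ge0)$.
- **(Loc)** $(\Diamond_i\varphi\to(t\ge0))\wedge(t+\lambda\mu_i(\Diamond_i\varphi)\ge0)\to(t\ge0)$.

**Reduction axioms**, with $\mathcal E$ suppressed:

- $[e]\varphi\leftrightarrow(pre(e)\to\langle e\rangle\varphi)$ and $\langle e\rangle p\leftrightarrow pre(e)\wedge sub(e)(p)$;
- $\langle e\rangle$ commutes with $\bot$, $\wedge$ and $\vee$;
- $\langle e\rangle(\varphi\to\psi)\leftrightarrow pre(e)\wedge(\langle e\rangle\varphi\to\langle e\rangle\psi)$;
- $\langle e\rangle\Diamond_i\varphi\leftrightarrow pre(e)\wedge\bigvee_{e'\sim_ie}\Diamond_i\langle e'\rangle\varphi$;
- $\langle e\rangle\Box_i\varphi\leftrightarrow pre(e)\wedge\bigwedge_{e'\sim_ie}\Box_i[e']\varphi$;
- $\langle e\rangle(t\ge0)\leftrightarrow pre(e)\wedge(t^e\ge0)$.

Here $t^e$ results from $t$ by replacing each $\mu_i(\psi)$ with

$$\sum_{e'\sim_ie}\sum_jr_i(e',j)\big(\mu_i(\langle e'\rangle\psi\wedge\chi^j)-\mu_i(\langle e'\rangle\psi\wedge\chi^{j-1})\big).$$

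The **rules** are modus ponens, necessitation for $\Box_i$, replacement of provable equivalents, and the inference of $\mu_i(\psi)\ge\mu_i(\varphi)$ from $\varphi\to\psi$.

Apart from presentation, only (Loc) is new. The calculus $\mathrm{IPDEL}_1$ has the additional axiom

- **(Fin)** $(s+t\ge0)\wedge((s\ge0)\leftrightarrow(t\ge0))\to(t\ge0)$.

**Theorem 4.1 (Soundness and completeness).** *For every formula $\varphi$, the following are equivalent:*

1. *$\mathrm{IPDEL}_0\vdash\varphi$;*
2. *$\varphi$ is valid in all models;*
3. *$\varphi$ is valid in all finite models;*
4. *$\varphi$ is valid in all precise models.*

*Moreover, $\mathrm{IPDEL}_1\vdash\varphi$ iff $\varphi$ is valid in all finite precise models.*

Soundness is proved in Appendix A and completeness in Appendix B.

**Remark 4.2.** The two calculi differ. Take the four-element Boolean algebra with $A_i=\{\bot,\top\}$ and two measures giving $p$ the probabilities $1/3$ and $2/3$. Then (Fin) fails for $t=\mu_i(p)-1/2$ and $s=-t$. Thus finiteness is a real restriction on precise models.

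**Corollary 4.3.** *The systems $\mathrm{IPDEL}_0+(\mathrm{N5})$, $\mathrm{IPDEL}_1+(\mathrm E)$ and IPDEL have the same static theorems.*

*Proof.* The first two systems are sound for APE-models, by Lemma 3.3 and Proposition 3.5. By the completeness theorem of [1], their static theorems are theorems of IPDEL.

Conversely, every static axiom of IPDEL other than (E) and (N5) is valid in all models, by Appendix A, and hence provable in $\mathrm{IPDEL}_0$. The static rules are the same. It remains to derive the missing axiom in each case.

Let $\theta=\Diamond_i\varphi$. By (P4′), $\theta$ is equivalent to $\mu_i(\theta)\ge1$. Applying (Loc) with $t=\mu_i(\theta)-1$ and $\lambda=1$ gives $(\mu_i(\theta)\ge\frac12)\to\theta$. By (Lin), (P1) and (P4′), we also have $(\mu_i(\theta)\le\frac12)\to\neg\theta$. So (N5) yields (E).

Under (E) and (P5), excluded middle holds for inequalities. If $t\ge0$ and $-t\ge0$ both fail, they are equivalent, and (Fin) yields $t\ge0$. So (E) and (Fin) yield (N5). ∎

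## 5 Relational semantics

A *frame* is a preordered set $(W,\le)$ with equivalence relations $\sim_i$ such that

$$w\sim_iv\text{ and }w\le w'\quad\text{imply}\quad v\le v'\text{ and }v'\sim_iw'\text{ for some }v'.\tag{4}$$

We use upsets where [1] uses downsets. The upsets of a frame form a monadic Heyting algebra, in which $A_i$ consists of the upsets that are unions of $\sim_i$-classes, or *$i$-cells*. Thus $\Diamond_i\varphi$ holds at $w$ iff $\varphi$ holds at some $v\sim_iw$. Likewise, $\Box_i\varphi$ holds at $w$ iff $\varphi$ holds at all $v$ with $v\sim_iw'\ge w$ for some $w'$.

Put $c\le c'$ if some point of the cell $c$ lies below some point of the cell $c'$. By (4), this is a preorder on $i$-cells, and $A_i$ corresponds to its upsets. An *$i$-block* is the union of an equivalence class of this preorder.

**Definition 5.1 (Relational models).** A *relational model* is a frame with finite blocks, together with a valuation in upsets and, for each $i$-block $Z$, a nonempty finite set $Q_Z$ of strictly positive probability distributions on $Z$.

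The maps $U\mapsto q(U\cap Z)$, for $q\in Q_Z$, form an $i$-system. Indeed, an element of $A_i$ contains or misses each block, which gives (S1), and positivity gives (S2). For (S3), we have

$$w\in\|t\|\iff t(q)\ge0\text{ for all }q\in Q_Z\text{ and all }i\text{-blocks }Z\text{ at or above that of }w.\tag{5}$$

If all $Q_Z$ are singletons, the model is precise.

For example, let $w_0<w_1$ form separate cells, with $p$ true only at $w_1$. The agent learns $p$ if it is ever established. At $w_0$, none of $\Diamond_ip$, $\neg\Diamond_ip$, $\mu_i(p)\ge\frac12$ and $\mu_i(p)\le\frac12$ holds.

**Theorem 5.2 (Finite model property).** *Let $\varphi$ be static, with $m$ subformulas and modal depth $d$. If $\mathrm{IPDEL}_0\nvdash\varphi$, then $\varphi$ fails in a finite relational model with at most $m+1$ rational distributions per block. If $\mathrm{IPDEL}_1\nvdash\varphi$, one distribution per block suffices. The size of the frame is bounded by a tower of exponentials of height $O(d+1)$ with $m$ on top.*

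The proof is in Appendix B.

## 6 Complexity

TOWER is the class of problems decidable in time bounded by a tower of exponentials whose height is elementary in the input length. Hardness refers to elementary reductions [16].

**Theorem 6.1.** *Both $\mathrm{IPDEL}_0$ and $\mathrm{IPDEL}_1$ belong to TOWER. With at least two agents they are TOWER-complete, and hardness holds already for static formulas without probabilities. Validity in IK is also TOWER-hard.*

*Proof.* Hardness is proved in Appendix C.

For the upper bound, translate $\varphi$ into a static formula as in Appendix B. Each dynamic operator costs at most an exponential in size and adds at most the depth of the translated formulas of its event structure. The result therefore has size at most a tower of height $O(|\varphi|)$ and depth at most $|\varphi|$.

Now enumerate the frames within the bound of Theorem 5.2. On each, enumerate the candidate truth sets of all subformulas, and the choices of which distributions satisfy which inequalities. Checking that such a choice comes from a countermodel is a linear programming problem. ∎

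In particular, with two agents there is no elementary bound on the size of countermodels, since such a bound would make this procedure elementary. By contrast, the construction in [1] refutes static non-theorems of IPDEL on frames of exponential size.

## 7 Conclusion

**Present contributions.** The completeness theorem of [1] extends to all monadic Heyting algebras. Corollary 4.3 shows that in our semantics (N5) must be given up together with (E), as suggested in [1]. Theorem 6.1 determines the computational cost of doing so.

**Further directions.** We have not determined the exact complexity for a single agent, since our lower bound alternates two agents. The question of analytic calculi raised in [1] also remains.

## Appendix A. Proof of soundness

The MIPC axioms hold in every monadic Heyting algebra. The reduction axioms restate Definition 3.4 and equation (3). Axioms (Lin), (P1), (P3), (P5) and the rule for $\mu_i$ follow from (2). Replacement under dynamic operators is sound because our classes of models are closed under updates.

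**Axiom (P4′).** For $\theta\in A_i$, equations (1), (2) and condition (S2) give

$$\theta\le\|\mu_i(a\wedge b)-\mu_i(a)\|\iff\forall\nu\ \ \nu(\theta\wedge a\wedge b)=\nu(\theta\wedge a)\iff\theta\wedge a\le b\iff\theta\le\Box_i(a\to b).$$

Both sides of the axiom have values in $A_i$, so these values are equal.

**Axiom (Loc).** Let $\theta\in A_i$ be the value of the antecedent, let $\eta$ be that of $\Diamond_i\varphi$, and suppose $\nu(\theta)=1$. If $\nu(\eta)=1$, then $\nu(\|t\|)=1$, so $t(\nu)\ge0$. If $\nu(\eta)=0$, then $t(\nu)=(t+\lambda\mu_i(\eta))(\nu)\ge0$. Hence $\theta\le\|t\|$ by (2).

**Axiom (Fin) in finite precise models.** Let $\theta$ be the value of the antecedent, and suppose $\theta\not\le\|t\|$. Choose a minimal join-irreducible $c$ of $A_i$ with $c\le\theta$ and $c\not\le\|t\|$. Then also $c\not\le\|s\|$, while every join-irreducible $c'<c$ lies below both $\|s\|$ and $\|t\|$. By Lemma 3.3 and (2), both $s(\nu_c)$ and $t(\nu_c)$ are negative. This contradicts $c\le\|s+t\|$.

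**The remaining static axioms of [1].** Corollary 4.3 also uses the validity of N0–N4, N6, P2 and P4 of [1]. The axioms N0–N4 and P2 follow from (2), and P4 follows from (P4′) and (Lin). For N6, no measure satisfies both $t\ge\beta$ and $t\le\gamma$ when $\gamma<\beta$. So their conjunction has value $\bot$, by (S2). ∎

## Appendix B. Proof of completeness

Every formula is provably equivalent to a static one, by induction. For $\langle\mathcal E,e\rangle\psi$, first replace $\psi$ by a static formula. Then apply the reduction axioms. Finally replace the formulas of $\mathcal E$ that appear in the result by their static equivalents. It therefore suffices to treat static formulas.

Fix one of the two calculi and a static non-theorem $\varphi$ of depth $d$. Let $\Sigma$ be its set of subformulas, including the arguments of terms. Let $\Theta_i$ be the set of $i$-terms $t$ with $(t\ge0)\in\Sigma$.

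### B.1 The Lindenbaum–Tarski algebra

Let $A$ be the algebra of static formulas modulo provable equivalence. It is a monadic Heyting algebra, and we identify formulas with their classes. In B.1–B.4, $\|t\|$ denotes the class of $t\ge0$, which lies in $A_i$ by (P5).

A prime filter $F$ of $A$ lies *over* a prime filter $y$ of $A_i$ if $F\cap A_i=y$. We use four standard facts (cf. [15]), in which $F,F'$ range over prime filters of $A$.

- **(a)** Every $F$ over $y$ that contains $a$ also contains $b$ iff $a\wedge\theta\le b\vee\eta$ for some $\theta\in y$ and $\eta\in A_i\setminus y$.
- **(b)** If $F\cap A_i\subseteq y$, then some $F'\supseteq F$ lies over $y$.
- **(c)** $\Diamond_ia\in y$ iff some $F$ over $y$ contains $a$.
- **(d)** If $\Box_ia\notin y$, then some $F\supseteq y$ omits $a$.

All four follow from the prime filter theorem. For (b) and (c), use that $a\wedge\theta\le\eta$ implies $\Diamond_ia\le\theta\to\eta$ when $\theta,\eta\in A_i$. For (d), use that $\theta\le a$ implies $\theta\le\Box_ia$.

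### B.2 Measures at a prime filter

Fix $i$ and a prime filter $y$ of $A_i$, and write $\mu$ for $\mu_i$. Define

$$K_y=\{t:\ \|t+\lambda\mu(\eta)\|\in y\text{ for some }\lambda\ge0\text{ and }\eta\in A_i\setminus y\}.$$

Since $A_i\setminus y$ is an ideal and $\mu$ is provably monotone, $K_y$ is closed under nonnegative combinations. It contains every $t$ with $\|t\|\in y$. In particular, it is closed under adding provably nonnegative terms.

Call $y$ *critical* for $t$ if it is maximal among the filters of $A_i$ omitting $\|t\|$. Equivalently, $\|t\|\notin y$, and $\eta\to\|t\|\in y$ for all $\eta\in A_i\setminus y$.

**Lemma B.1.**

1. *$\mu(a\wedge b)-\mu(a)\in K_y$ iff every prime filter over $y$ that contains $a$ contains $b$.*
2. *If $y$ is critical for $t$, then $t\notin K_y$.*
3. *In $\mathrm{IPDEL}_1$, the terms for which $y$ is critical are closed under sums and positive multiples.*

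*Proof.* (1) Suppose the right-hand side holds, and take $\theta,\eta$ from (a). Then $\Box_i(a\to b\vee\eta)\in y$. By (P4′), $y$ contains the inequality $\mu(a\wedge(b\vee\eta))\ge\mu(a)$. Hence it contains $\mu(a\wedge b)+\mu(\eta)\ge\mu(a)$, as required.

Conversely, let $\lambda$ and $\eta$ witness the left-hand side. Put $s=\mu((a\wedge b)\vee\eta)-\mu(a\vee\eta)$. By (P3), provably

$$s-\big(\mu(a\wedge b)-\mu(a)\big)=\mu(a\wedge\eta)-\mu(a\wedge b\wedge\eta)\ge0.$$

So $\|s+\lambda\mu(\eta)\|\in y$. By (P4′), $\|s\|=\Box_i(a\vee\eta\to b\vee\eta)$, and this element lies above $\eta$. Now (Loc) gives $\|s\|\in y$. Thus a prime filter over $y$ containing $a$ contains $b\vee\eta$, and hence $b$.

(2) If $\|t+\lambda\mu(\eta)\|\in y$ with $\eta\notin y$, then $\eta\to\|t\|\in y$. So (Loc) gives $\|t\|\in y$, a contradiction.

(3) Positive multiples are covered by (Lin). Let $y$ be critical for $s$ and $t$. Then $\|s\|\leftrightarrow\|t\|\in y$, so (Fin) gives $\|s+t\|\notin y$. For $\eta\in A_i\setminus y$, (Lin) gives $\eta\to\|s+t\|\in y$. ∎

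Let $T_y$ be the set of all $F\cap\Sigma$ with $F$ prime over $y$. For $p:T_y\to\mathbb Q$ and $t\in\Theta_i$, define $t(p)$ by reading $\mu(\psi)$ as $\sum_{\tau\ni\psi}p(\tau)$. A probability distribution $p$ on $T_y$ is *admissible* if it is strictly positive and $t(p)\ge0$ for all $t\in\Theta_i$ with $\|t\|\in y$.

**Lemma B.2.** *There is an admissible rational distribution. If $y$ is critical for $t\in\Theta_i$, there is one with $t(p)<0$. In $\mathrm{IPDEL}_1$, a single one works for all such $t$.*

*Proof.* Put $\delta(a,b)=\mu(a)-\mu(a\wedge b)$, and for $\tau\subseteq\Sigma$ put $e_\tau=\delta(\bigwedge\tau,\bigvee(\Sigma\setminus\tau))$. By (P3), provably $\delta(a,b)=\delta(a\wedge\psi,b)+\delta(a,b\vee\psi)$. Iterating this from $\mu(\psi)=\delta(\psi,\bot)$ gives

$$\vdash\ \mu(\psi)=\textstyle\sum_{\tau\ni\psi}e_\tau\qquad(\psi\in\Sigma).$$

We may thus represent each $t\in\Theta_i$ as a combination $\sum_\tau c_\tau e_\tau$, and we evaluate any such combination at $p$ as $\sum_{\tau\in T_y}c_\tau p(\tau)$. Every $e_\tau$ is provably nonnegative. By Lemma B.1(1),

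$$-e_\tau\in K_y\iff\tau\notin T_y.\tag{6}$$

Let $\mathcal C$ be the cone of nonnegative $p:T_y\to\mathbb Q$ with $s(p)\ge0$ for all $s\in\Theta_i$ such that $\|s\|\in y$. Suppose a combination $u$ of the $e_\tau$ is nonnegative on $\mathcal C$. By Farkas' lemma, $u$ is a nonnegative combination of these terms $s$, of the terms $e_\tau$, and of the terms $-e_\tau$ with $\tau\notin T_y$. Hence

$$u\ge0\text{ on }\mathcal C\quad\Longrightarrow\quad u\in K_y.\tag{7}$$

By (6) and (7), for each $\tau\in T_y$ some member of $\mathcal C$ is positive at $\tau$. Summing these and normalising gives an admissible $p_0$.

If $y$ is critical for $t$, then Lemma B.1(2) and (7) give $p\in\mathcal C$ with $t(p)<0$. Add a small multiple of $p_0$ and normalise.

Finally, work in $\mathrm{IPDEL}_1$, and let $t_1,\dots,t_n\in\Theta_i$ be the terms for which $y$ is critical. Suppose no $p\in\mathcal C$ makes them all negative. By Farkas' lemma, some combination of them, with nonnegative coefficients not all zero, is nonnegative on $\mathcal C$. It lies in $K_y$ by (7), contradicting Lemma B.1(2) and (3). So such a $p$ exists, and we perturb it as before. ∎

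### B.3 The finite frame

For prime filters of $A$, write $F\sim_iG$ if $F\cap A_i=G\cap A_i$. Define

$$\mathrm{tp}_0(F)=F\cap\Sigma,\qquad \mathrm{tp}_{n+1}(F)=\big(\mathrm{tp}_n(F),(S_i)_{i\in\mathsf{Ag}}\big),\quad S_i=\{\mathrm{tp}_n(G):G\sim_iF\}.$$

Order the $0$-types by inclusion. Put $(\tau,(S_i))\preceq(\tau',(S'_i))$ if $\tau\preceq\tau'$ and, for each $i$, every member of $S_i$ is below a member of $S'_i$. By (b) and induction, $F\subseteq F'$ implies $\mathrm{tp}_n(F)\preceq\mathrm{tp}_n(F')$.

A *path* is a sequence $F_0\,i_1\,F_1\dots i_k\,F_k$ with $k\le d$, $F_{j-1}\sim_{i_j}F_j$ and $i_j\ne i_{j+1}$. Its *trace* is obtained by replacing each $F_j$ with $\mathrm{tp}_{d-j}(F_j)$. Let $W$ be the set of traces. Each step from $\mathrm{tp}_n$ to $\mathrm{tp}_{n+1}$ costs one exponential, so $W$ satisfies the size bound of Theorem 5.2.

A trace $w$ has *length* $|w|=k$ and *label* $\ell(w)=F_k\cap\Sigma$. Put $w\le w'$ if the two traces have the same agents and the types of $w$ are componentwise below those of $w'$. Labels increase along $\le$. Applying (b) backwards along a path gives:

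**(Lift)** If a path with trace $w$ ends in $F$, and $F\subseteq F'$, then some path ending in $F'$ has trace $w'\ge w$.

The *$i$-base* of $w$ is $w$ with its last step deleted if that step has agent $i$, and is $w$ itself otherwise. Put $w\sim_iv$ if $w$ and $v$ have the same $i$-base.

The cell of a base $u$ of length $d$ is $\{u\}$. If $|u|<d$, its cell consists of $u$ and all sequences $u\,i\,\sigma$ with $\sigma\in S_i$, where $S_i$ is taken from the last type in $u$. This holds because every path with trace $u$ can be extended to realise each such $\sigma$.

If $w\le w'$, then their bases satisfy $u\le u'$. By the definition of $\preceq$, every point in the cell of $u$ then lies below a point in the cell of $u'$. So (4) holds, and cells are ordered as their bases are. The description of cells also gives:

**(Cell)** If a path ending over $y$ has trace $w$ with $|w|<d$, then the labels occurring in the $i$-cell of $w$ are exactly the members of $T_y$.

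### B.4 The countermodel

On blocks whose bases have length $d$, use the uniform distribution. Let $Z$ be any other $i$-block. All labels in $Z$ contain the same inequalities $t\ge0$ with $t\in\Theta_i$, and we say that $Z$ *asserts* these terms.

Evaluate terms at a distribution on $Z$ by means of the labels. The distribution is *good* if it is strictly positive and makes all asserted terms nonnegative. Call $Z$ *terminal* for $t$ if $Z$ does not assert $t$ but every strictly higher block does.

**Lemma B.3.** *The block $Z$ has a good rational distribution. If $Z$ is terminal for $t$, it has one with $t(q)<0$. In $\mathrm{IPDEL}_1$, a single one works for all such $t$.*

*Proof.* For each cell in $Z$, choose a path whose trace is its base, ending over some $y$. Take an admissible $p$ on $T_y$. By (Cell), we can spread each mass $p(\tau)$ evenly over the points of the cell labelled $\tau$. The average over all cells of $Z$ is a good distribution $q_0$.

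Let $Z$ be terminal for $t$. Take a path whose trace is a base in $Z$, ending in $F$. By Zorn's lemma, extend $F\cap A_i$ to a filter $y$ maximal among those omitting $\|t\|$. It is prime and critical for $t$. By (b) and (Lift), some path ending over $y$ has as its trace a base $u$ in a block at or above $Z$. This block does not assert $t$, so it is $Z$. Spread the distribution from Lemma B.2 over the cell of $u$, and mix in a small multiple of $q_0$.

For the last claim, it suffices to show that this $y$ is critical for every $s$ for which $Z$ is terminal. Since $u\in Z$, we have $\|s\|\notin y$. A prime filter $y'\supsetneq y$ of $A_i$ contains $\|t\|$. By (b) and (Lift), there is a path ending over $y'$ whose trace lies above $u$. Its block asserts $t$, so it is strictly above $Z$ and asserts $s$. Thus $\|s\|\in y'$. Every filter omitting $\|s\|$ extends to a prime one omitting it, so $y$ is critical for $s$. ∎

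For $\mathrm{IPDEL}_0$, let $Q_Z$ consist of $q_0$ and one witness for each term for which $Z$ is terminal. For $\mathrm{IPDEL}_1$, let it consist of the single distribution given by Lemma B.3. Make a letter true at $w$ iff it belongs to $\ell(w)$.

**Lemma B.4 (Truth lemma).** *If $\psi\in\Sigma$ has depth at most $d-|w|$, then $\psi$ holds at $w$ iff $\psi\in\ell(w)$.*

*Proof.* We use induction on $\psi$. Letters, $\bot$, $\wedge$ and $\vee$ are immediate. Fix a path with trace $w$, ending in $F$.

If $\psi_1\to\psi_2\in\ell(w)$, the implication holds because labels increase. Otherwise some prime $F'\supseteq F$ contains $\psi_1$ and omits $\psi_2$, and (Lift) gives a witness.

In the remaining cases $|w|<d$. All points in $i$-cells at or above that of $w$ have length at most $|w|+1$, so the induction hypothesis applies to the immediate subformulas at these points.

The case of $\Diamond_i$ follows from (c) and (Cell).

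If $\Box_i\chi\in\ell(w)$, then by (Cell) it belongs to all labels in the cells of points above $w$, and hence so does $\chi$. Otherwise (d) gives a prime $G\supseteq F\cap A_i$ omitting $\chi$. By (b), there is $F'\supseteq F$ with $F'\sim_iG$. Then (Lift) and (Cell) give a witness.

If $(t\ge0)\in\ell(w)$, all blocks at or above that of $w$ assert $t$. Their distributions are good, so $t\ge0$ holds by (5). Otherwise, a maximal such block not asserting $t$ is terminal for $t$. It carries a distribution with $t(q)<0$, so $t\ge0$ fails by (5). ∎

Some prime filter omits $\varphi$, and $\varphi$ fails at the corresponding trace of length $0$. This proves Theorem 5.2, the implication (3)⇒(1) of Theorem 4.1, and the completeness of $\mathrm{IPDEL}_1$.

For (4)⇒(1), start from the finite countermodel. Give $W\times\mathbb N$ the product order, and put $(w,n)\sim_i(v,n')$ iff $w\sim_iv$ and $n=n'$. Its blocks are the sets $Z\times\{n\}$. Give each of them one distribution from $Q_Z$, running cyclically through $Q_Z$ as $n$ increases, and let the valuation ignore $n$. This model is precise. By induction, using (5), a static formula holds at $(w,n)$ iff it holds at $w$. ∎

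## Appendix C. Proof of the lower bound

An *IK-model* [17] has a preorder $\le$, a valuation in upsets, and a relation $R$ satisfying two conditions:

- if $w\le w'$ and $wRv$, then $w'Rv'$ for some $v'\ge v$;
- if $wRv$ and $v\le v'$, then $w'Rv'$ for some $w'\ge w$.

A formula $\Diamond\psi$ holds at $w$ if $\psi$ holds at some $R$-successor of $w$. A formula $\Box\psi$ holds at $w$ if $\psi$ holds at all $R$-successors of all $w'\ge w$.

We first encode certain programs on growing trees in IK. We then give a program that simulates a Turing machine in tower space, and finally pass from IK to two agents.

### C.1 Programs on trees

Fix $d\ge2$. A *tree* is finite and has height at most $d$, and its nodes are named by finite sequences of natural numbers. A node at distance $j$ from the root has *level* $d-j$. Nodes may carry *data letters*: the *bits* $b_0,b_1$ and the *marks* $m_k,m'_k$ for $k<d$. We count $\top$ as a data letter carried by every node. Write $T+a(x)$ for $T$ with the letter $a$ added at $x$.

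A *program* has finitely many further *derived letters*, each with a *rank* in $\{0,\dots,d\}$. Data letters have rank $0$. The program also has finitely many rules, each with a derived letter $P$ as its *head*. The relation $T\vdash P(x)$ is the least one that holds when $x$ carries the data letter $P$ and is closed under the rules, which have the following forms.

| | Rule | It yields $T\vdash P(x)$ when |
|---|---|---|
| R1 | $Q_1\wedge\dots\wedge Q_n\to P$ | $T\vdash Q_j(x)$ for all $j$ |
| R2 | $\Diamond Q\to P$ | $T\vdash Q(y)$ for some child $y$ of $x$ |
| R3 | $Q\to\Box P$ | $T\vdash Q(z)$ for the parent $z$ of $x$ |
| R4 | $(b\to Q)\to P$, with $b$ a bit | $T+b(x)\vdash Q(x)$ |
| R5 | $\Box Q\to P$ | $T'\vdash Q(y)$, where $T'$ adds a new unlabelled child $y$ of $x$ |
| R6 | $\langle G\rangle Q\to P$ | for some $y$ on the level $k$ of $x$, both $T\vdash Q(y)$ and $T+m_k(x)+m'_k(y)\vdash G(y)$ |

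Each rule applies at a specified level. This is the level of $z$ in R3 and of $x$ otherwise, and it is positive in R2, R3 and R5. We impose three conditions on ranks:

- no letter in a rule has greater rank than the head;
- in R4 and R5, the head has rank $d$;
- in R6 at level $k$, the letter $G$ has rank $k$ and the head has rank greater than $k$.

By induction on derivations, $\vdash$ is preserved when nodes or data letters are added. Let $T_0$ be the unlabelled one-node tree.

Rules R1–R5 are already formulas of IK. Rule R6 is not, and it evaluates $Q$ *without* the marks, although intuitionistic hypotheses cannot be withdrawn. The next proposition uses disjunction to overcome this.

**Proposition C.1.** *Given a program and a derived letter $P_0$, one can compute in polynomial time a formula that is IK-valid iff $T_0\vdash P_0(\mathrm{root})$.*

*Proof.* Take rules R1–R5 as *clauses* at their levels. For each rule R6 at level $k$, introduce its own fresh letters $s_1,s_2,z_1,z_2$ and, for $j=1,2$, the level-$k$ clauses

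$$Q\to s_1\vee s_2,\qquad s_j\wedge(m'_k\to G)\to z_j,\qquad (m_k\to z_j)\to P.\tag{8}$$

Add the clauses $\Diamond z_j\to z_j$ and $z_j\to\Box z_j$ at all positive levels. Let $\Gamma$ be the conjunction of the formulas $\Box^{d-k}\gamma$, for all $k$ and all clauses $\gamma$ at level $k$. The required formula is $\Gamma\to P_0$.

**Derivability implies validity.** A *placement* of $T$ in an IK-model is a map $h$ that sends edges to $R$-edges, makes $\Gamma$ true at the image of the root, and makes the data letters of each node $x$ true at $h(x)$. The clauses of the level of $x$ then hold at $h(x)$.

If $w'\ge h(x)$, there is a placement $h'$, pointwise above $h$, with $h'(x)=w'$. Indeed, use the second frame condition along the path to the root, and the first on the remaining edges. This is the lifting lemma of [17].

We show by induction on derivations that $T\vdash P(x)$ implies that $P$ holds at $h(x)$, for every placement $h$. Rules R1–R3 are immediate.

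For R4, any $w'\ge h(x)$ satisfying $b$ gives, by lifting, a placement of $T+b(x)$. So $w'$ satisfies $Q$. For R5, any $w'\ge h(x)$ and any $v$ with $w'Rv$ give a placement of $T'$ sending the new child to $v$. So $v$ satisfies $Q$. In both cases the clause yields $P$.

For R6, $Q$ holds at $h(y)$, so some $s_j$ holds there. Let $w'\ge h(x)$ satisfy $m_k$, and lift $h$ to a placement $h'$ of $T+m_k(x)$ with $h'(x)=w'$. A further lifting and the induction hypothesis show that $m'_k\to G$ holds at $h'(y)$. Hence $z_j$ holds at $h'(y)$, and it propagates along the edges to $w'$. Thus $m_k\to z_j$ holds at $h(x)$, and (8) yields $P$.

Every point satisfying $\Gamma$ gives a placement of $T_0$, so $\Gamma\to P_0$ is valid.

**Validity implies derivability.** A *state* is a triple $(T,r,\sigma)$ with $0\le r\le d$. For each rule R6 whose head has rank greater than $r$, the component $\sigma$ specifies two sets that together cover the nodes on the level of that rule. Letters are interpreted in a state as follows.

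- Letters of the program of rank at most $r$ hold where they are derivable in $T$. Those of greater rank hold everywhere.
- For a rule R6 at level $k$ whose head has rank at most $r$, both $s_1$ and $s_2$ hold at the level-$k$ nodes satisfying $Q$. For the other rules R6, they hold on the two sets given by $\sigma$.
- The letter $z_j$ of a rule at level $k$ holds everywhere if $k>r$, or if some $y$ satisfies $s_j$ and $T+m'_k(y)\vdash G(y)$. Otherwise it holds nowhere.

Put $S\sqsubseteq S'$ if every node of $S$ is a node of $S'$, and every letter true at a node in $S$ is true there in $S'$. Adding data letters while keeping $r$ and $\sigma$ gives a larger state. When $r=d$, so does adding nodes.

Consider the IK-model whose points are the pairs $(S,x)$ with $x$ a node of $S$. Put $(S,x)\le(S',x)$ when $S\sqsubseteq S'$, and $(S,x)R(S,y)$ when $y$ is a child of $x$.

We claim that every clause holds at all points of its level. It suffices to check, in each state $S=(T,r,\sigma)$, that the antecedent implies the consequent. For a consequent of the form $\Box P$, it suffices to check the children in $S$, since the antecedent persists to larger states.

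A clause R1–R5 whose head has rank greater than $r$ holds trivially. Otherwise R1–R3 hold by the definition of $\vdash$. For R4 and R5 we then have $r=d$, and we test the antecedent in the larger state given by $T+b(x)$ or $T'$.

The first clause of (8) and the propagation clauses hold by construction. The second clause of (8) is trivial if $k>r$. Otherwise, test its antecedent at $y$ in the larger state $(T+m'_k(y),r,\sigma)$.

For the third clause of (8), we may assume that $P$ has rank at most $r$, so $k<r$. Suppose that $m_k\to z_j$ holds at $(S,x)$. Form the state

$$S'=(T+m_k(x),\,k,\,\sigma').$$

Here $\sigma'$ gives this particular letter $s_j$ the extension it has in $S$. To every other letter that it must interpret, including $s_{3-j}$, it gives all nodes of the relevant level. The covering condition is satisfied.

We have $S\sqsubseteq S'$. Indeed, program letters of rank greater than $k$, and $z$-letters of rules at levels greater than $k$, hold everywhere in $S'$. No $s$-letter loses a node. The remaining letters persist by the monotonicity of $\vdash$.

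Therefore $z_j$ holds in $S'$. So some $y$ satisfies $s_j$ in $S'$, and $T+m_k(x)+m'_k(y)\vdash G(y)$. By the choice of $\sigma'$, we have $T\vdash Q(y)$. Rule R6 now gives $T\vdash P(x)$, proving the claim.

Thus $\Gamma$ holds at the root of the state $(T_0,d,\varnothing)$. If $\Gamma\to P_0$ is valid, then $P_0$ holds there too, and so is derivable. ∎

### C.2 Comparing counters

Let $N_0=1$ and $N_{k+1}=2^{N_k}$. Every node of level $0$ has *value* $0$. A node of level $k+1$ has value $\sum_{j<N_k}\beta_j2^j$ if, for each $j<N_k$, it has a child of value $j$ carrying the bit $b_{\beta_j}$. A node may have no value.

A tree is *clean* if no node carries both bits, and no two siblings carrying bits have the same value. In a clean tree, values are unique. We regard values at level $k+1$ as binary words of length $N_k$, least significant digit first. The value at level $0$ is the empty word.

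We use nondeterministic finite automata over $\{0,1\}^2$, which accept pairs of words of equal length:

- Eq accepts the pairs $(n,n)$.
- Succ accepts the pairs $(n,n+1)$, and Pred accepts the pairs $(n+1,n)$.
- Zero accepts when both words consist of zeros, and Max when both consist of ones.
- Step is an arbitrary automaton, to be chosen later.

For each of these automata $\mathcal A$ and each $k<d$, introduce a letter $\mathcal A_k$ of rank $k$. At level $k$, write $\langle\mathcal A\rangle$ for $\langle\mathcal A_k\rangle$. Compound premises and iterated boxes below abbreviate chains of rules, with fresh letters of the same rank as the head.

The letter $\mathcal A_0$ has the rule $\top\to\mathcal A_0$ at level $0$ if $\mathcal A$ accepts the empty word, and no rule otherwise. For $k\ge1$, take fresh letters $C,C',I_q,O_q$ of rank $k$, where $q$ ranges over the states of $\mathcal A$. At level $k$, use the rules

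$$m_k\to\Box C,\qquad m'_k\to\Box C',\qquad\Diamond(O_q\wedge\langle\mathrm{Max}\rangle\top)\to\mathcal A_k\quad(q\text{ accepting}).$$

At level $k-1$, use the rules

$$\langle\mathrm{Zero}\rangle\top\to I_{q_0},\qquad\langle\mathrm{Pred}\rangle O_q\to I_q,\qquad I_q\wedge C'\wedge b_\gamma\wedge\langle\mathrm{Eq}\rangle(C\wedge b_\beta)\to O_{q'}.$$

Here $q_0$ is the initial state, and the last rule is included for each transition from $q$ to $q'$ reading $(\beta,\gamma)$.

**Lemma C.2.** *Let $T$ be clean, without marks of index at most $k$, and let $x,y$ have level $k$. Then $T+m_k(x)+m'_k(y)\vdash\mathcal A_k(y)$ iff $x$ and $y$ have values and $\mathcal A$ accepts this pair of values.*

*Proof.* We use induction on $k$; the case $k=0$ is immediate. For $k\ge1$, the letters $C$ and $C'$ hold exactly at the children of $x$ and $y$ respectively. Rule R6 evaluates $Q$ without the new marks. So, by the induction hypothesis, $\langle\mathcal B\rangle Q$ holds at a node of level $k-1$ iff that node has a value that is $\mathcal B$-related to the value of some node of that level satisfying $Q$.

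The letters $I_q$ and $O_q$ can hold only at nodes with values. Induction on $j$ gives the following for a node $u$ of level $k-1$ and value $j$.

- $I_q(u)$ holds iff the digits of $x$ and $y$ below position $j$ are all defined and can lead $\mathcal A$ from $q_0$ to $q$.
- $O_q(u)$ holds iff $u$ is a child of $y$ carrying a bit, and the same condition holds for the digits up to and including position $j$.

The rule for $\mathcal A_k$ tests the last position. ∎

For $k\le d-2$, add letters $D_k$ and $\mathrm{Sib}_k$ of rank $k$. Their rules are $\Diamond m_k\to\Box D_k$ at level $k+1$ and $D_k\wedge\mathrm{Succ}_k\to\mathrm{Sib}_k$ at level $k$. In a clean unmarked tree, $\langle\mathrm{Sib}\rangle Q$ then says that a sibling with the next value satisfies $Q$.

### C.3 Generating counters

Add letters Grow, Write, Next and Acc of rank $d$, with the following rules.

| | Rule | Levels |
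|---|---|---|
| 1 | $\Box\mathrm{Grow}\to\mathrm{Grow}$ | $1,\dots,d$ |
| 2 | $\mathrm{Grow}\to\Box\mathrm{Grow}$ | $1$ |
| 3 | $\Diamond\mathrm{Write}\to\mathrm{Grow}$ | $1,\dots,d-1$ |
| 4 | $(b_\beta\to\mathrm{Next})\to\mathrm{Write}$, for $\beta=0,1$ | $0,\dots,d-2$ |
| 5 | $\langle\mathrm{Sib}\rangle\mathrm{Write}\to\mathrm{Next}$ | $0,\dots,d-2$ |
| 6 | $\mathrm{Grow}\to\Box\Box\mathrm{Next}$ | $2,\dots,d$ |
| 7 | $\langle\mathrm{Max}\rangle\top\to\mathrm{Acc}$ and $\langle\mathrm{Step}\rangle\mathrm{Acc}\to\mathrm{Acc}$ | $d-1$ |
| 8 | $\Diamond(\mathrm{Acc}\wedge\langle\mathrm{Zero}\rangle\top)\to\mathrm{Grow}$ | $d$ |

**Lemma C.3.** *Let $N=N_{d-2}$. Then $T_0\vdash\mathrm{Grow}(\mathrm{root})$ iff the word $1^N$ is reachable from $0^N$ by Step.*

*Proof.* Read a derivation backwards. Each of rules 1–6 replaces the current goal by one new goal, possibly enlarging the tree. This sequence of goals must end with rule 8.

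We claim that along any such sequence the tree is clean and unmarked. We also claim that, whenever the goal is $\mathrm{Grow}(x)$, no child of $x$ or of an ancestor of $x$ carries a bit. Rules 1 and 2 preserve both claims.

Rule 3 at $x$ starts a phase in which bits are written on children of $x$. Only the values of $x$ and its ancestors can change during this phase, and these nodes carry no bits. By Lemma C.2, each use of rule 5 moves to a sibling whose value is greater by one. So the bits go to distinct children, no two of which have the same value, and the tree stays clean. The phase ends with rule 6, whose new goal is Grow at the parent of $x$. This restores the second claim.

Rule 8 is therefore applied in a clean unmarked tree. By Lemma C.2 and rule 7, its premise holds iff there is a Step-path from $0^N$ to $1^N$ through values of children of the root. This proves one direction.

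For the other, we show by induction on $k<d$ the following. From a goal $\mathrm{Grow}(z)$ in such a sequence, with $z$ of level $k+1$, we can return to the same goal after adding a child of any prescribed value less than $N_k$, leaving the old nodes' labels unchanged.

For $k=0$, use rules 1 and 2. For $k\ge1$, create a child $x$ by rule 1. By induction, give $x$ children of all values less than $N_{k-1}$. Write the required digits on them in increasing order by rules 3–5, and return by rule 6.

Apply this at the root to generate all words of length $N$. If $1^N$ is reachable from $0^N$, rules 7 and 8 complete the derivation. ∎

### C.4 The reduction

Every problem in TOWER is decided by a deterministic Turing machine in space $N_n$, where $n$ is elementary in the input length. Code its configurations as binary words of length $N_{d-2}$. Here $d-n$ is a sufficiently large constant, each tape cell occupies a block whose fixed length is a power of two, and neither constant word codes a configuration.

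An automaton Step, of size polynomial in the input, recognises the following pairs:

- $0^N$ and the initial configuration;
- two consecutive configurations;
- an accepting configuration and $1^N$.

By Lemma C.3 and Proposition C.1, the input is accepted iff $\Gamma\to\mathrm{Grow}$ is IK-valid. The formula has size polynomial in $d$ and the input. Hence IK is TOWER-hard.

Now take two agents, and let $a(k)$ alternate between them with the parity of $k$. Introduce fresh letters $\mathrm{lev}_k$. Translate $\Gamma\to\mathrm{Grow}$ starting at level $d$, leaving letters and connectives unchanged, and putting

$$(\Diamond\psi)^{k+1}=\Diamond_{a(k)}(\mathrm{lev}_k\wedge\psi^k),\qquad(\Box\psi)^{k+1}=\Box_{a(k)}(\mathrm{lev}_k\to\psi^k).$$

No modality occurs at level $0$, so the translation is defined.

Suppose the original formula is IK-valid. A relational model on $W$ gives an IK-model on $W\times\{0,\dots,d\}$, with order and valuation inherited on each level. Put $(w,k+1)R(v,k)$ iff $w\sim_{a(k)}v$ and $\mathrm{lev}_k$ holds at $v$. Both IK frame conditions follow from (4) and persistence. By induction, $\psi$ holds at $(w,k)$ iff $\psi^k$ holds at $w$. So the translation is valid in all relational models. By Theorem 5.2, it is a theorem of both calculi.

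Suppose instead that the original formula is not IK-valid. Then it fails in the model of states from Proposition C.1. In each state, make every node of level $k+1$, together with its children, into one $a(k)$-cell. Let all remaining cells be singletons, and let $\mathrm{lev}_k$ hold exactly at level $k$. This frame satisfies (4). Its blocks are finite, because each state is $\sqsubseteq$-equivalent to only finitely many others. With uniform distributions it is a relational model, and it refutes the translation.

By soundness, the translation is not a theorem of $\mathrm{IPDEL}_0$. By Theorem 5.2, it therefore fails in a finite relational model. It contains no probabilities, so it still fails after we keep just one distribution per block. The resulting model is finite and precise, so the translation is not a theorem of $\mathrm{IPDEL}_1$ either. This completes the proof of Theorem 6.1. ∎
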